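\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\h}{\widehat{h}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Card}{Card}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{propo}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Lower bounds for the height on C.M. abelian varieties:\\ a short proof of Ratazzi's theorem}
\author{Claude}
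\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of Ratazzi's Lehmer-type theorem on abelian varieties $A/K$ of C.M. type: up to logarithmic factors, either the N\'eron--Tate height of a point is at least the inverse of its obstruction index over $K(A[n])$, or the point lies on a torsion subvariety of controlled degree. The proof needs no Siegel lemma, discriminant bound, zero estimate or descent. As Amoroso and Viada do for tori, we compare the Hilbert function of a variety with that of the union of its Frobenius images. The upper bound comes from the product formula for one determinant, and the lower bound from Lagrange interpolation. The exponent of the logarithm drops from $(g+1)!(2g+5)(g+2)(2g\cdot g!)^g$ to $2(g+2)(g+1)^2$, where $g=\dim A$.

\tableofcontents

\bigskip
\noindent\textit{classification:} 11G50, 11G10, 11J95, 14K22

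\medskip
\noindent\textit{keywords:} complex multiplication, N\'eron--Tate height, Lehmer's problem, Hilbert function

\section{Introduction}

\subsection{Introduction}

This article concerns Lehmer's problem on an abelian variety with complex multiplication: how small can the height of a point be, in terms of the degrees of the subvarieties through it? Dobrowolski \cite{dob} answered the question for $\mathbb{G}_m$ up to logarithmic factors, by means of Frobenius congruences. His method was carried over to C.M. elliptic curves by Laurent \cite{laurent}, to $\mathbb{G}_m^n$ by Amoroso and David \cite{ad99,ad04}, and to C.M. abelian varieties by David and Hindry \cite{dh}. Ratazzi \cite{rat} then allowed the base field to be any division field, and bounded the degree of the exceptional torsion subvariety. This is the main theorem of \cite{rat} (its \emph{th\'eor\`eme principal}), recalled below as Theorem \ref{A}. It is the height bound behind the case of the Zilber--Pink conjecture treated there. Carrizosa \cite{car} later obtained a bound over the field generated by all torsion points.

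The proof in \cite{rat} constructs an auxiliary function on $A\times A$ by the Bombieri--Vaaler theorem, which requires a discriminant estimate. It extrapolates $g$ times, applies a zero estimate with multiplicities, and repeats all this $g$ times within a descent. Several of these steps rely on the corresponding proofs in \cite{dh}. We give a complete proof in which the only diophantine step is the product formula, applied once to one determinant. The descent is replaced by the remark that $g+1$ integers between $0$ and $g-1$ cannot all be distinct.

The closest earlier work is that of Amoroso and Viada \cite{av09,av12}, who simplified the proofs for tori. The idea of comparing the Hilbert function of a variety with that of the union of its Frobenius images is theirs, and Theorem \ref{small} is an abelian counterpart of the results of \cite{av12}. We prove the two sides of this comparison differently.

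For the upper bound we use a determinant, as Cantor and Straus \cite{cs} did for Dobrowolski's theorem. We write it in a basis built from the iterates of a multiplication map, which makes the passage to $A\times A$ unnecessary. Bases of this kind are due to Baker \cite{baker} and, in any dimension, to Looper \cite{looper}. Mello \cite{mello} has recently combined one with Frobenius congruences, for polynomials in one variable. We take derivatives in the ambient projective space and not along $A$, so the congruence we need is just the polynomial one of Amoroso and David \cite{ad99}, twisted by a Frobenius automorphism as in \cite{ad04,rat}.

For the lower bound, Amoroso and Viada appeal to a theorem of Chardin and Philippon \cite{cp}. We prove directly the estimate of this type that we need, by cutting down to finite sets and using the classical Bezoutian (see \cite{ss}). Finally, the count of exceptional primes in Lemma \ref{degree} is a variant of an argument that goes back to \cite{dob} and is also used in \cite{ad99,dh}.

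\subsection{Statements}

Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K$, and let $\LL$ be an ample symmetric line bundle on $A$. We always assume that $A$ is of C.M. type, that is, $\End(A_{\Kb})\otimes\Q$ contains a commutative semisimple algebra $E$ of dimension $2g$. For $n\geq1$ put $K_n=K(A[n])$. A subvariety over a field $F$ is reduced and $F$-irreducible. It is a \emph{torsion subvariety} if its geometric components are translates of abelian subvarieties by torsion points.

\begin{defi}
The \emph{obstruction index} $\delta_{\LL,F}(P)$ of $P\in A(\Kb)$ is the minimum of $(\deg_{\LL}Y)^{1/\codim Y}$, where $Y\neq A$ runs through the subvarieties over $F$ that contain $P$.
\end{defi}

\begin{theor}[Ratazzi \cite{rat}]\label{A}
Put $\kappa(g)=(g+1)!(2g+5)(g+2)(2g\cdot g!)^g$. There is $c=c(A/K,\LL)>0$ with the following property. Let $P\in A(\Kb)$ and $n\geq1$, and write $\delta=\delta_{\LL,K_n}(P)$ and $\delta^\star=[K_n:K]\delta$. Then either
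\[\h_{\LL}(P)\geq\frac{c}{\delta}\left(\frac{\log\log3\delta^\star}{\log2\delta^\star}\right)^{\kappa(g)},\]
or $P$ lies on a torsion subvariety $B\neq A$ over $K_n$ with $(\deg_{\LL}B)^{1/\codim B}\leq c^{-1}\delta(\log2\delta^\star)^{2g+2\kappa(g)}$.
\end{theor}

We prove it in a stronger form.

\begin{theo}\label{main}
Put $\kappa_0(g)=2(g+2)(g+1)^2$. There is $c=c(A/K,\LL)>0$ such that, for all $P$, $n$, $\delta$, $\delta^\star$ as above, either
\[\h_{\LL}(P)\geq\frac{c}{\delta\,(\log2\delta^\star)^{\kappa_0(g)}},\]
or $P$ lies on a torsion subvariety $B\neq A$ over $K_n$ with $(\deg_{\LL}B)^{1/\codim B}\leq c^{-1}\delta(\log2\delta^\star)^{\kappa_0(g)}$.
\end{theo}

\begin{rem}
We have $\kappa_0(g)<\kappa(g)$ for all $g\geq1$, because $(g+1)!\geq g+1$ and $2g+5>2(g+1)$. Since $\delta^\star\geq1$, Theorem \ref{main} implies Theorem \ref{A} after a change of $c$. The degree $[K_n:K]$ remains inside the logarithm, so we do not recover the theorem of \cite{car}.
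\end{rem}

The proof goes through a statement about equations. Call $(A/K,\LL)$ \emph{normalised} if all endomorphisms of $A$ are defined over $K$, if $\LL=\LL_0^{\otimes4}$ with $\LL_0$ ample and symmetric, and if we have fixed a $K$-embedding
\[A\subset\mathbb{P}^N,\qquad N=2g+1,\qquad \OO(1)|_A\simeq\LL.\]
Such an embedding exists by Lefschetz's theorem and general projection. Let $\nu(F)$ be the number of rational primes that ramify in a number field $F$.

\begin{theo}\label{small}
Let $(A/K,\LL)$ be normalised. There is a constant $C_0$ with the following property. Let $F/K$ be a finite abelian extension, and let $X\subsetneq A$ be cut out in $A$ by forms over $F$ of degree at most an integer $\Delta\geq1$. Let $\Lambda\geq C_0+\nu(F)+\log\Delta$ be an integer and put $\theta=\Delta\Lambda^{\kappa_0(g)}$. Then every $P\in X(\Kb)$ with $\h_{\LL}(P)\leq1/\theta$ lies on a torsion subvariety $V\subset X$ over $F$ such that
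\[\deg V\leq(\deg A)\,\theta^{\codim V}.\]
\end{theo}

\begin{rem}
In particular the height exceeds $1/\theta$ on the complement in $X$ of its torsion subvarieties. In \cite{rat} a bound of this kind is obtained for powers of a simple variety, by a further induction.
\end{rem}

\noindent\textbf{Plan of the article.} Section 2 sets up the Frobenius isogenies and proves the lower bound for the Hilbert function (Proposition \ref{lower}). Section 3 reduces Theorem \ref{main} to Theorem \ref{small}, proves the upper bound (Proposition \ref{upper}), and compares the two bounds.

\section{Arithmetic and geometric preliminaries}

Except in \S\ref{reductions}, $(A/K,\LL)$ is normalised, $F/K$ is a finite abelian extension, and $\h=\h_{\LL}$. Constants, including those implied by $\ll$ and $O(\cdot)$, depend only on $A/K$, $\LL$ and the embedding. Closed sets are identified with their $\Kb$-points, and forms have coefficients in $\Kb$ unless stated otherwise. For $Z\subset\mathbb{P}^N$ closed, $H(Z,D)$ is the dimension of the space of forms of degree $D$ modulo those that vanish on $Z$. We use four classical facts.

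\begin{propo}\label{B}
Let $Z\subset\mathbb{P}^N$ be closed of pure dimension $d$.
\begin{enumerate}
\item $Z$ is the set of common zeros of a family of forms of degree $\deg Z$.
\item $H(Z,D)\leq\binom{D+d}{d}\deg Z$ for all $D\geq1$.
\item If $X$ is cut out in $A$ by forms of degree at most $\Delta$, its irreducible components $Y$ satisfy $\sum_Y\Delta^{\dim Y}\deg Y\leq\Delta^g\deg A$.
\item Let $R$ be a regular local ring of dimension $N$ with maximal ideal $(t_1,\dots,t_N)$, and let $h_i=\sum_j\gamma_{ij}t_j$ $(1\leq i\leq N)$ be a system of parameters. Then $\det(\gamma_{ij})$ generates the socle of $R/(h_1,\dots,h_N)$. In particular it is nonzero in that ring.
\end{enumerate}
\end{propo}

Point 1 is proved by taking cones over $Z$, and point 2 is Chardin's bound \cite{chardin}. Point 3 is B\'ezout's inequality: the sum does not increase when one more equation is imposed. For point 4 see \cite[\S2.3]{bh}.

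\subsection{Ramification}

\begin{lemma}\label{ram}
The extension $K_n/K$ is abelian, and $\nu(K_n)\ll\log(2[K_n:K])$.
\end{lemma}

\begin{proof}
The Galois action on each rational Tate module commutes with $E\otimes\Q_\ell$, which is its own commutant, so the action is abelian. Apart from a fixed finite set, the primes that ramify in $K_n$ divide $n$. Both facts are in \cite{st}. If $p$ divides $n$ but not the degree of the polarisation, the Weil pairing gives $\mu_p\subset K_n$. Hence $\prod(p-1)\leq[K_n:\Q]$, where the product is over these $p$.
\end{proof}

\subsection{Canonical norms}\label{norms}

Fix $\ell\geq2$ so large that, with $b=\ell^2$, every section of $\LL^{\otimes t}$ for $t\geq b$ is the restriction of a form of degree $t$. Then multiplication by $\ell$ is given by forms $\Psi=(\Psi_0,\dots,\Psi_N)$ of degree $b$ over $\OO_K$ with no common zero on $A$. Let $I$ be the ideal of $A$. By the Nullstellensatz there is an integer $a\geq1$ such that
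\begin{equation}\label{nss}
\text{every form of degree greater than $a$ lies in } I+(\Psi_0,\dots,\Psi_N).
\end{equation}

The letter $w$ denotes an absolute value of $\Kb$ that extends a standard one of $\Q$. For a vector or a polynomial, $|\cdot|_w$ is the maximum over the coordinates or coefficients. A \emph{local constant} is a family $c_w\geq0$ that depends only on the place of $K$ below $w$ and is zero for all but finitely many such places.

Let $x$ be a coordinate vector of a point of $A$. By (\ref{nss}), $\log|\Psi(x)|_w-b\log|x|_w$ is bounded in absolute value by a local constant. So Tate's limit over the iterates $\Psi^k$,
\[\|x\|_w=\lim_{k\to\infty}|\Psi^k(x)|_w^{1/b^k},\]
exists, and $\log\|x\|_w$ differs from $\log|x|_w$ by at most a local constant. Moreover
\begin{equation}\label{tate}
\|\Psi(x)\|_w=\|x\|_w^b,\qquad \sum_wd_w\log\|x\|_w=\h(x).
\end{equation}
The sum is over the places of any number field $K'\supset K$ containing the coordinates, with weights $d_w=[K'_w:\Q_w]/[K':\Q]$.

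\subsection{Frobenius isogenies}

For each prime $p$ that splits completely in $K$, fix a place $v_p$ of $K$ above $p$. We use the Shimura--Taniyama lift of Frobenius in the following form.

\begin{lemma}\label{frob}
For all but finitely many such $p$ there is an isogeny $\alpha_p\in\End(A)$ with these properties.
\begin{enumerate}
\item Let $w\mid v_p$, and let $x\in A$ have coordinates with $|x|_w=1$ and $x_k=1$. Then $\alpha_p(x)$ has coordinates $y$ with $y_k=1$ and $|y_i-x_i^p|_w\leq1/p$ for all $i$.
\item $\alpha_p^*\LL\simeq\LL^{\otimes p}$. Thus $\h\circ\alpha_p=p\,\h$, and $\alpha_p$ is given by forms of degree $p$ with no common zero on $A$.
\item $\Card(B\cap\ker\alpha_p)=p^{\dim B}$ for every abelian subvariety $B$ of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\OO_E$ be the maximal order of $E$ and choose $e\geq1$ with $e\OO_E\subset\End(A)$. Take $p\geq b$ prime to $e$, such that the closure of $A$ in $\mathbb{P}^N$ is an abelian scheme at $v_p$. The Frobenius endomorphism of the special fibre is the reduction of some $\alpha_p\in\OO_E$ (see \cite{shta,st}): indeed it is integral over $\Z$ and commutes with $E$, which is its own commutant. Reduction is injective on $A[e]$, so $e\alpha_p$ kills $A[e]$, and $\alpha_p\in\End(A)$. This endomorphism extends to the abelian scheme, and modulo $p$ it raises coordinates to the power $p$. This proves 1.

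Reduction is injective on homomorphisms of abelian varieties. Hence $\alpha_p$ commutes with $\End(A)$ and $\alpha_p^*\LL_0\otimes\LL_0^{\otimes-p}$ is algebraically trivial, since this holds on the special fibre. The latter bundle is also symmetric, so its square is trivial. This proves 2. Finally $B$ is the image of an endomorphism, so $\alpha_p(B)\subset B$, and $\alpha_p|_B$ has degree $p^{\dim B}$ by 2.
\end{proof}

\begin{defi}
A prime $p$ as in Lemma \ref{frob} is \emph{admissible} if it is unramified in $F$ and $\|\cdot\|_w=|\cdot|_w$ for all $w\mid p$. For such $p$, let $\phi_p\in\Gal(\Kb/K)$ extend the Frobenius automorphism of $F/K$ at $v_p$, and put
\[\tau_p=\phi_p^{-1}\circ\alpha_p:A(\Kb)\longrightarrow A(\Kb).\]
\end{defi}

If $V$ is a subvariety over $F$, then $\tau_pV$ is a subvariety over $F$ of the same dimension, and it does not depend on the choice of the extension $\phi_p$. Also $\h\circ\tau_p=p\,\h$.

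\begin{lemma}\label{degree}
Let $V\subset A$ be a subvariety over $F$ that is not torsion. After discarding $O(\log(2\deg V))$ admissible primes, the varieties $\tau_pV$ are pairwise distinct and satisfy $\deg\tau_pV\geq\deg V$.
\end{lemma}

\begin{proof}
Let $V_1$ be a geometric component of $V$ and let $B$ be the identity component of its stabiliser. Being the image of an endomorphism, $B$ is defined over $K$, so it stabilises every component of $V$. The set
\[G=\{\xi\in A: V_1+\xi\subset V\}=\bigcap_{x\in V_1}(V-x)\]
is a finite union of cosets of $B$. By points 1 and 3 of Proposition \ref{B}, there are at most $(\deg V)^g\deg A$ of these cosets.

We discard $p$ if $G\cap\ker\alpha_p$ contains a point $\xi_p\notin B$. In that case $V_1+\xi_p=\sigma_pV_1$ for some $\sigma_p\in\Gal(\Kb/F)$. For distinct discarded primes $p_1,\dots,p_k$ we get
\[\sigma_{p_1}\cdots\sigma_{p_k}V_1=V_1+\xi,\qquad \xi=\xi_{p_1}+\sigma_{p_1}\xi_{p_2}+\dots+\sigma_{p_1}\cdots\sigma_{p_{k-1}}\xi_{p_k}.\]
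Modulo $B$, the order of the $i$-th summand is a nontrivial power of $p_i$. So $\xi$ lies in $G$, and its order modulo $B$ has exactly the prime factors $p_1,\dots,p_k$. Different sets of discarded primes therefore give different cosets in $G$. Hence at most $\log_2((\deg V)^g\deg A)$ primes are discarded.

Let $p$ be one of the remaining primes. The set $\ker\alpha_p\setminus B$ is Galois stable and disjoint from $G$, so none of its points translates a component of $V$ into $V$. The general fibre of $V\to\alpha_pV$ is therefore a coset of $B\cap\ker\alpha_p$. The projection formula and Lemma \ref{frob} give
\[\deg\tau_pV=\deg\alpha_pV=p^{\dim V-\dim B}\deg V\geq\deg V.\]

Suppose that $\tau_pV=\tau_{p'}V$ for two remaining primes $p\neq p'$. Comparing degrees gives $\dim V=\dim B$, so $V_1$ is a coset of $B$. Comparing heights gives $p\inf_V\h=p'\inf_V\h$, so $\inf_{V_1}\h=0$. The pull-back to $A$ of a N\'eron--Tate height on $A/B$ is at most a multiple of $\h$. Hence the point $V_1/B$ of $A/B$ has height zero and is torsion. Then $V$ is torsion, contrary to the hypothesis.
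\end{proof}

\subsection{Interpolation}

\begin{defi}
For a finite set $S\subset A$, let $m(S)$ be the least $m\geq1$ such that, for every $x\in A$, some form of degree $m$ vanishes on $S\setminus\{x\}$ and not at $x$.
\end{defi}

\begin{lemma}\label{sep}
Let $S,S'\subset A$ be finite.
\begin{enumerate}
\item $m(S\cup S')\leq m(S)+m(S')$.
\item $m(\tau_pS)\leq p^{g-1}m(S)\deg A$ for every admissible $p$.
\item If $S$ consists of isolated points of a set cut out in $A$ by forms of degree at most $\Delta$, then $m(S)\ll\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Multiply the two forms.

2. Conjugation does not change $m$, so it suffices to treat $\alpha_pS$. Let $x\in A$. Take a general linear combination of the forms attached to $S$ and to the points of $\alpha_p^{-1}(x)$. This is a form $f$ of degree $m(S)$ that vanishes on $S\setminus\alpha_p^{-1}(x)$ and nowhere on $\alpha_p^{-1}(x)$. The set $\alpha_p(A\cap\{f=0\})$ contains $\alpha_pS\setminus\{x\}$ and avoids $x$. It has pure dimension $g-1$ and degree at most $p^{g-1}m(S)\deg A$. Apply Proposition \ref{B}(1).

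3. Let $x\in A$, and work in an affine chart of $\mathbb{P}^N$ that contains $S\cup\{x\}$. After adding equations for $A$, the points of $S$ are isolated common zeros of polynomials of degree at most $\Delta'=\max(\Delta,\deg A)$. They remain isolated zeros of $N$ general linear combinations $h_1,\dots,h_N$ of these polynomials, since each new combination lowers the local dimension by one. In two sets of $N$ variables $y,z$, write
\[h_i(z)-h_i(y)=\sum_j\gamma_{ij}(y,z)(z_j-y_j),\qquad \deg\gamma_{ij}<\Delta',\qquad\Theta(y,z)=\det(\gamma_{ij}).\]
For $s\in S$, let $R_s$ be the local ring of $\Kb[z]/(h_1,\dots,h_N)$ at $s$. By Proposition \ref{B}(4), $\Theta(s,z)\neq0$ in $R_s$. If $s'\in S\setminus\{s\}$, Cramer's rule gives $\Theta(s',z)(z_j-s'_j)=0$ in $R_s$ for all $j$. One of the $z_j-s'_j$ is a unit, so $\Theta(s',z)=0$ in $R_s$.

Apply to $\Theta(y,\cdot)$ a linear form $R_s\to\Kb$ that sends $\Theta(s,\cdot)$ to $1$. We obtain a polynomial $u_s(y)$ of degree less than $N\Delta'$, equal to $1$ at $s$ and to $0$ on $S\setminus\{s\}$. If $x\in S$, use $u_x$. Otherwise use $1-l\sum_su_s/l(s)$, where $l$ has degree one and vanishes at $x$ but nowhere on $S$. Homogenising gives $m(S)\leq N\Delta'$.
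\end{proof}

\begin{prop}\label{lower}
There is a constant $c_1$ with the following property. Let $X$ be cut out in $A$ by forms over $F$ of degree at most $\Delta$, and let $V$ be an $F$-irreducible component of $X$, of dimension $d$. Let $\PP$ be a nonempty set of admissible primes $p\leq Q$, where $Q\leq\Delta$, and put $W=\bigcup_{p\in\PP}\tau_pV$. Then
\[H(W,D)\geq2^{-d}\binom{D+d}{d}\deg W\qquad\text{for all }D\geq c_1Q^g\Delta.\]
\end{prop}

\begin{proof}
Let $X'$ be the union of the other components of $X$. Take general linear forms $l_0,\dots,l_d$ and put $\Pi=\{l_1=\dots=l_d=0\}$. Then $S=W\cap\Pi$ consists of $\deg W$ smooth points of $W$, at which $l_0\neq0$ and $l_1/l_0,\dots,l_d/l_0$ are local parameters. Moreover $\Pi$ misses the sets $\tau_p(V\cap X')$, which have dimension less than $d$.

The set $S_p=V\cap\tau_p^{-1}(\Pi)$ is finite and disjoint from $X'$, so its points are isolated in $X\cap\tau_p^{-1}(\Pi)$. By Lemma \ref{frob}(2), the latter set is cut out in $A$ by forms of degree at most $\Delta$. Since $S=\bigcup_p\tau_pS_p$, Lemma \ref{sep} gives $m:=m(S)\ll Q^g\Delta$. We choose $c_1$ so that $m\leq D/2$.

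For $s\in S$, let $u_s$ be a form of degree $m$ that vanishes on $S\setminus\{s\}$ and not at $s$. We claim that the forms
\[u_s\,l_0^{D-m-|\mu|}\,l_1^{\mu_1}\cdots l_d^{\mu_d}\qquad(s\in S,\ \mu\in\mathbb{N}^d,\ |\mu|\leq D-m)\]
are linearly independent on $W$. In a nontrivial combination, with coefficients $c_{s,\mu}$, choose $c_{s,\mu}\neq0$ with $k=|\mu|$ minimal. In the local parameters at $s$, the part of order $k$ of the combination is a nonzero multiple of $\sum_{|\mu'|=k}c_{s,\mu'}\prod_i(l_i/l_0)^{\mu'_i}$, which is not zero. This proves the claim. Hence $H(W,D)\geq\binom{D-m+d}{d}\deg W$, and the result follows from $m\leq D/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Reductions}\label{reductions}

We first show that Theorem \ref{small} implies Theorem \ref{main}. Let $(A/K,\LL)$ be as in Theorem \ref{main}. Fix a finite extension $K'/K$ and an embedding such that $(A/K',\LL^{\otimes4})$ is normalised. Put $F=K'K_n=K'(A[n])$. By Lemma \ref{ram}, $F/K'$ is abelian and $\nu(F)\ll\log2\delta^\star$.

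Let $Y\ni P$ be a subvariety over $K_n$ that realises $\delta$, and let $d<g$ be its dimension. Its degree in $\mathbb{P}^N$ is $4^d\delta^{g-d}$. For $\Delta=\lceil4^gg\delta\rceil$, Noether normalisation and Proposition \ref{B}(2) give
\[H(A,\Delta)\geq\binom{\Delta+g}{g}>\Bigl(\frac{\Delta}{g}\Bigr)^{g-d}\binom{\Delta+d}{d}\geq H(Y,\Delta).\]
So some form of degree $\Delta$ over $F$ vanishes on $Y$ and not on $A$. Apply Theorem \ref{small} to its zero set $X$ in $A$, with the least permitted $\Lambda$. Then $\theta\ll\delta(\log2\delta^\star)^{\kappa_0(g)}$. Either $4\h_{\LL}(P)>1/\theta$, which is the first alternative, or $P$ lies on a torsion subvariety $V\neq A$ over $F$ with $\deg V\ll\theta^{\codim V}$. In the second case the union $B$ of the conjugates of $V$ over $K_n$ has degree at most $[K':K]\deg V$, which gives the second alternative.

It remains to prove Theorem \ref{small}. We return to the conventions of Section 2.

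\subsection{A basis of small forms}

For a multi-index $\lambda$, let $\partial_\lambda f(x)$ be the coefficient of $z^\lambda$ in $f(x+z)$. The basis below imitates the expansion of an integer in base $b$. Each of its elements has only $O(\log D)$ factors, whereas a monomial has $D$.

\begin{lemma}\label{basis}
There is a local constant $c_w$ with the following property. For each $D\geq2$, the forms of degree $D$ have a basis $f_1,\dots,f_J$ modulo $I$, with coefficients in $\OO_K$, such that
\[|\partial_\lambda f_j(x)|_w\leq D^{c_w(1+|\lambda|)}\,\|x\|_w^{D-|\lambda|}\]
for all $j$, all $w$, all $\lambda\in\mathbb{N}^{N+1}$ and all coordinate vectors $x$ of points of $A$.
\end{lemma}

\begin{proof}
By (\ref{nss}) and induction on the degree, every form is congruent modulo $I$ to a linear combination of products $M\cdot(M'\circ\Psi)$, where $M,M'$ are monomials and $\deg M\leq a$. Apply the same decomposition to $M'$ and repeat, which is allowed because $I\circ\Psi\subset I$. It follows that the forms of degree $D$ are spanned modulo $I$ by the products
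\[f=\prod_{i=0}^kM_i\circ\Psi^i,\qquad \deg M_i\leq a,\qquad\sum_ib^i\deg M_i=D,\qquad k=\lfloor\log_bD\rfloor,\]
where the $M_i$ are monomials. We extract the basis from these products.

Fix $w$ and drop it from the notation. By \S\ref{norms} there is $C\geq1$, with $\log C$ a local constant, such that
\[|y+z|\leq C\|y\|\quad\text{and}\quad|\Psi(y+z)-\Psi(y)|\leq C\varepsilon\|y\|^b=C\varepsilon\|\Psi(y)\|\]
whenever $y$ represents a point of $A$ and $z$ is any vector with $|z|\leq\varepsilon\|y\|$, $\varepsilon\leq1$. Now let $|z|\leq C^{-k}\|x\|$. By induction on $i\leq k$,
\[|\Psi^i(x+z)-\Psi^i(x)|\leq C^{i-k}\|\Psi^i(x)\|,\qquad\text{hence}\qquad|\Psi^i(x+z)|\leq C\|x\|^{b^i}.\]
Thus $|f(x+z)|\leq C^{a(k+1)}\|x\|^D$ on this polydisc. Cauchy's inequality, which holds at every place, gives $|\partial_\lambda f(x)|\leq C^{a(k+1)+k|\lambda|}\|x\|^{D-|\lambda|}$. Since $k+1\ll\log D$, the lemma follows.
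\end{proof}

\subsection{The congruence}

From now on $P$ is a point of $A$ and $\Sigma$ is its orbit under $\Gal(\Kb/F)$. We say that a form $f$ \emph{vanishes to order $T$ on $\Sigma$} if $\partial_\lambda f$ vanishes on $\Sigma$ whenever $|\lambda|<T$.

\begin{lemma}\label{cong}
Let $p$ be admissible and $w\mid v_p$. Let $f$ be a form of degree $D$ over $F$, with $|f|_w\leq1$, that vanishes to order $T$ on $\Sigma$. Then $|f(y)|_w\leq p^{-T}\|y\|_w^D$ for all $y\in\tau_p\Sigma$.
\end{lemma}

\begin{proof}
As $F/K$ is abelian, its Frobenius automorphism at $v_p$ has an extension $\phi$ to $\Kb$ that preserves $w$, and $\tau_p\Sigma=\phi^{-1}\alpha_p\Sigma$. So it suffices to prove $|f^\phi(y)|_w\leq p^{-T}|y|_w^D$ for $y=\alpha_p(x)$ with $x\in\Sigma$. Normalise the coordinates as in Lemma \ref{frob}(1) and dehomogenise $f$ by setting the $k$-th variable equal to $1$.

Let $R$ be the ring of integers of $F_w$. It is unramified over $\Z_p$, and $\phi(r)\equiv r^p\pmod p$ for $r\in R$. The ring of integers of $F_w(x)$ has the form $R[\beta]$ by \cite[III, \S6]{serre}. Let $q\in R[t]$ be the monic minimal polynomial of $\beta$, and write $x=\rho(\beta)$ with $\rho\in R[t]^N$. For $|\lambda|<T$ the polynomial $\partial_\lambda f(\rho(t))$ vanishes to order at least $T-|\lambda|$ at $\beta$, so it is divisible by $q^{T-|\lambda|}$ in $R[t]$. By Taylor's formula,
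\[f(\rho(t)+z)\in(q(t),z_1,\dots,z_N)^T\quad\text{in }R[t,z].\]
Apply $\phi$ to the coefficients, then substitute $t=\beta^p$ and $z=y-\rho^\phi(\beta^p)$. Modulo $pR[\beta]$ we have
\[q^\phi(\beta^p)\equiv q(\beta)^p=0,\qquad\rho_i^\phi(\beta^p)\equiv x_i^p\equiv y_i.\]
So every generator of the ideal becomes divisible by $p$, and $f^\phi(y)\in p^TR[\beta]$.
\end{proof}

\subsection{The determinant}

The next proposition says that the Frobenius images of a small point, taken all together, impose few more conditions on forms of degree $D$ than its Galois orbit does.

\begin{prop}\label{upper}
Let $\PP$ be a nonempty set of admissible primes $p\leq Q$, and let $D\geq2$ satisfy $DQ\,\h(P)\leq1$. Then
\[H\Bigl(\bigcup_{p\in\PP}\tau_p\Sigma,\,D\Bigr)\ll(\log D)^{2g+3}\,H(\Sigma,D).\]
\end{prop}

\begin{proof}
Let $\ff=(f_1,\dots,f_J)$ be the basis of Lemma \ref{basis}, and let $T\geq1$ be an integer to be chosen. Let $U\subset\Kb^J$ be spanned by the vectors $\partial_\lambda\ff(x)$ with $x\in\Sigma$ and $|\lambda|<T$. For fixed $\lambda$ the $\partial_\lambda f_j$ are forms of a common degree at most $D$, so these vectors span a space of dimension at most $H(\Sigma,D)$. Hence
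\[r:=\dim U\leq T^{N+1}H(\Sigma,D).\]
Choose $r$ of these vectors forming a basis of $U$. Complete them by vectors $\ff(y_1),\dots,\ff(y_s)$, with $y_i\in\tau_{p_i}\Sigma$ and $p_i\in\PP$, to a basis of the space spanned by $U$ and all the $\ff(y)$, $y\in\bigcup_p\tau_p\Sigma$. The Hilbert function we want to bound is at most $r+s$. Let $\Omega$ be a nonzero minor of order $r+s$ of the matrix that has these vectors as rows.

\smallskip
\emph{The gain at $v_{p_i}$.} Let $w\mid v_{p_i}$. We claim that
\begin{equation}\label{gain}
|\ff(y_i)-u|_w\leq p_i^{-T}\|y_i\|_w^D\quad\text{for some }u\in U.
\end{equation}
The space $U$ is stable under $\Gal(\Kb/F)$, so it is defined over $F$. Its orthogonal $U^\perp$ consists of the vectors $\gamma$ for which the form $\gamma\cdot\ff$ vanishes to order $T$ on $\Sigma$. Let $\OO$ be the discrete valuation ring of $w$ in $F$. Since $U^\perp\cap\OO^J$ is saturated, $\OO^J$ has a basis $\gamma_1,\dots,\gamma_J$ whose first $J-r$ members span $U^\perp$. The map $\xi\mapsto(\gamma_j\cdot\xi)_j$ is an isometry of $\Kb^J$ for $|\cdot|_w$, and it sends $U$ onto the subspace where the first $J-r$ coordinates vanish. By Lemma \ref{cong}, the first $J-r$ coordinates of the image of $\ff(y_i)$ have absolute value at most $p_i^{-T}\|y_i\|_w^D$. This proves (\ref{gain}).

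\smallskip
\emph{The product formula.} At each place, $|\Omega|_w$ is at most the product of the norms of the rows, multiplied by $J^{r+s}$ if $w$ is archimedean. Here $J\leq(D+1)^N$. We bound the rows by Lemma \ref{basis}, except that for $w\mid v_{p_i}$ we replace the row $\ff(y_i)$ by $\ff(y_i)-u$ and use (\ref{gain}). These row operations do not change $\Omega$. The places above $v_{p_i}$ have total weight $1/[K:\Q]$, and all the points involved have height at most $Q\h(P)\leq1/D$. So (\ref{tate}) gives
\[0=\sum_wd_w\log|\Omega|_w\leq c_2(rT+s)\log D-\frac{sT\log2}{[K:\Q]}\]
with a constant $c_2>0$ independent of $T$. Take $T=\lceil2c_2[K:\Q]\log D/\log2\rceil$. Then $s\leq rT$, so $r+s\leq2T^{N+2}H(\Sigma,D)$. Since $N+2=2g+3$, this is the required bound.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{small}]
Put
\[Q=\Lambda^{2g+4},\qquad\Delta_i=Q^{1+i(g+2)}\Delta\quad(0\leq i\leq g),\]
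so that $\Delta_g=Q^{(g+1)^2}\Delta=\theta$. Let $X_i$ be cut out in $A$ by all the forms over $F$ of degree at most $\Delta_i$ that vanish at $P$. Then
\[P\in X_g\subset\dots\subset X_0\subset X\subsetneq A.\]
The $g+1$ local dimensions $\dim_PX_i$ are non-increasing and lie between $0$ and $g-1$. So $\dim_PX_i=\dim_PX_{i+1}=d$ for some $i<g$. Let $V$ be an $F$-irreducible component of $X_{i+1}$ of dimension $d$ that contains $P$. Then $V$ is also a component of $X_i$. We have $\Sigma\subset V\subset X$, and Proposition \ref{B}(3) gives $\deg V\leq(\deg A)\theta^{g-d}$. It remains to prove that $V$ is torsion.

Suppose it is not. Let $\PP$ be the set of admissible primes $p\leq Q$ that are not discarded in Lemma \ref{degree}. By Chebotarev's theorem for the fixed field $K$, the number of completely split primes up to $Q$ is $\gg Q/\log Q$. Since $\nu(F)\leq\Lambda$ and $\log\theta\ll\Lambda$, only $O(\Lambda)$ of them are missing from $\PP$. For $C_0$ large we therefore have
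\begin{equation}\label{many}
\Card\PP\gg\Lambda^{2g+4}/\log\Lambda.
\end{equation}

Put $W=\bigcup_{p\in\PP}\tau_pV$ and $D=Q^{g+1}\Delta_i$, so that $DQ=\Delta_{i+1}\leq\theta$. By Lemma \ref{degree}, $\deg W\geq\Card\PP\cdot\deg V$. We may assume $Q\geq c_1$. Since $V$ is a component of $X_i$, Proposition \ref{lower} and Proposition \ref{B}(2) give
\begin{equation}\label{below}
H(W,D)\geq2^{-d}\Card\PP\cdot\binom{D+d}{d}\deg V\geq2^{-d}\Card\PP\cdot H(\Sigma,D).
\end{equation}

On the other hand, let $p\in\PP$ and let $f$ be a form of degree $D$ that vanishes on $\tau_p\Sigma$. Then $f^{\phi_p}\circ\alpha_p$ is a form of degree $pD\leq\Delta_{i+1}$ that vanishes on $\Sigma$. As $\Sigma$ is defined over $F$, this form is a linear combination of forms over $F$ of the same degree that vanish on $\Sigma$. It therefore vanishes on $X_{i+1}$, hence on $V$, and so $f$ vanishes on $\tau_pV$. Thus $W$ and $\bigcup_p\tau_p\Sigma$ have the same equations of degree $D$. Since $DQ\h(P)\leq1$ and $\log D\ll\Lambda$, Proposition \ref{upper} gives
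\begin{equation}\label{above}
H(W,D)\ll\Lambda^{2g+3}H(\Sigma,D).
\end{equation}
By (\ref{below}) and (\ref{above}), $\Card\PP\ll\Lambda^{2g+3}$. This contradicts (\ref{many}) when $C_0$ is large enough, so $V$ is torsion.
\end{proof}

By \S\ref{reductions}, this proves Theorem \ref{main}, and with it Theorem \ref{A}.

\end{document}
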